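\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ms}{\operatorname{SS}}
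\newcommand{\msh}{\mu\mathrm{sh}}
\newcommand{\colim}{\operatorname*{colim}}

\begin{document}

\title[Reeb chords in cosphere bundles]{Reeb Chords of Aspherical Legendrian Submanifolds in Cosphere Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnold's chord conjecture is proved for aspherical Legendrian submanifolds of the cosphere bundle of a closed non-aspherical manifold $M$. The length of the shortest chord is bounded in terms of the contact form alone. One hypothetical class of manifolds $M$ is excluded: those whose higher homotopy groups form a finite dimensional rational vector space in odd degrees. This class contains no manifold with fundamental group of type $FP_\infty$. For arbitrary aspherical Legendrian submanifolds, the conjecture was previously known when $M$ is rationally inessential.

The proof uses sheaves on $M$ twisted by the path fibration, together with a local system on the free loop space whose homology over the based loop space vanishes.
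\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge 2$. Its \emph{cosphere bundle} $\pi\colon S^*M\to M$ is the space of rays in $T^*M$. A positive function $h$ on $T^*M\setminus 0$ which is homogeneous of degree one determines a contact form $\alpha$ on $S^*M$, namely the restriction of the Liouville form to $\{h=1\}$. Up to sign, every contact form for the standard contact structure arises in this way. We write $\phi_t$ for the Reeb flow of $\alpha$. A subset $Z\subset S^*M$ has a \emph{Reeb chord of length $t>0$} if $\phi_t(Z)\cap Z\neq\emptyset$. A connected manifold is \emph{aspherical} if its universal cover is contractible.

Arnold's chord conjecture \cite{Ar}, in its usual general form, predicts that a closed Legendrian submanifold of a closed contact manifold has a Reeb chord for every contact form. Here we consider the following case of it: \emph{Which closed Legendrian submanifolds of $S^*M$ have a chord for every $\alpha$, and how long can the shortest chord be?}

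The conjecture was proved by Mohnke \cite{Mo} for boundaries of subcritical Stein domains and by Hutchings and Taubes \cite{HT} in dimension three. Zhou \cite{Zh} extended Mohnke's theorem to domains with vanishing symplectic cohomology and, for aspherical Legendrian submanifolds, to domains with a semi-dilation. For cosphere bundles, Bro\'ci\'c and Cant \cite{BC} showed that every aspherical Legendrian submanifold has a chord if $M$ is orientable and \emph{rationally inessential}, that is, if $[M]$ maps to zero in $H_n(B\pi_1(M);\Q)$. They also give a criterion in terms of twisted symplectic cohomology. Further cases are treated by Guo and Zhou \cite{GZ}, including $S^*T^3$, and by Shelukhin \cite{Sh}, who obtains length bounds that are uniform in the Legendrian submanifold. A categorical criterion is given in \cite{HSW}.

Many non-aspherical manifolds are rationally essential. This is so for every oriented connected sum with a torus, see Section \ref{examples}. For contractible closed orbits, Barraud, Damian, Humili\`ere and Oancea \cite{BDHO,OP} proposed that the natural hypothesis on $M$ is non-asphericity. We prove the corresponding statement for chords, up to one class of possible exceptions. Call $M$ \emph{exceptional} if $\bigoplus_{j\ge2}\pi_j(M)$ is a non-zero finite dimensional $\Q$-vector space concentrated in odd degrees. The condition concerns the homotopy groups themselves, not their rationalizations. We know of no exceptional closed manifold, and there is none whose fundamental group is of type $FP_\infty$ (Lemma \ref{notexc}).

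\begin{thm}\label{main}
Let $M$ be a closed connected manifold which is neither aspherical nor exceptional, and let $\alpha$ be a contact form on $S^*M$. There is a constant $C(\alpha)$ such that every closed aspherical Legendrian submanifold of $S^*M$ has a Reeb chord of length at most $C(\alpha)$.
\end{thm}

No assumption is made on orientations, spin structures or Maslov classes. The same proof applies to two further classes of Legendrian submanifolds.

\begin{thm}\label{main2}
Let $M$ and $\alpha$ be as in Theorem \ref{main}. Its conclusion also holds for all closed connected Legendrian submanifolds $\Lambda\subset S^*M$ which satisfy one of the following conditions.
\begin{enumerate}
\item The universal cover $\tilde\Lambda$ is spin and the projection $\tilde\Lambda\to M$ is null-homotopic.
\item $\pi_2(\Lambda)=0$ and $\pi_2(M)$ contains an element of infinite order.
\end{enumerate}
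\end{thm}

The idea of killing the homology of the free loop space with a local system is due to Albers, Frauenfelder and Oancea \cite{AFO}. It was extended to differential graded coefficients in \cite{BDHO}. We show that every $M$ as in Theorem \ref{main} has a local system $\cF$ on its free loop space, with a non-zero section $\sigma$ over the constant loops, whose homology over the based loop space is zero.

We do not use holomorphic curves. Instead $\cF$ acts on sheaves $F$ on $M$ that are twisted by the path fibration, and $\sigma$ gives morphisms $\sigma_F\colon F\to\cF\star F$. We prove that $\sigma_F=0$ whenever the microsupport of $F$ has no short chords. On the other hand, a twisted version of Guillermou's doubling construction \cite{Gu} produces an $F$ with $\sigma_F\ne0$ whose microsupport consists of two nearby copies of $\Lambda$. If $\Lambda$ has no short chords, then the two copies can be pulled apart as in \cite{Mo}, and this is a contradiction. Untwisted doubling was used to estimate numbers of chords by Li \cite{Li}. The relation between morphisms of sheaf kernels and symplectic cohomology, which underlies our vanishing theorem, is developed in \cite{KSZ}.

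In Part 1 we set up twisted sheaves, state four propositions, and deduce the theorems from them. The propositions are proved in Part 2.

\part{Reeb chords in $S^*M$}

\section{Twisted sheaves and Reeb chords}\label{twisted}

Section \ref{sheaves} fixes our conventions for sheaves. Twisted sheaves and the action of the free loop space on them are introduced in Sections \ref{twisting} and \ref{loops}. The vanishing and doubling results are stated in Sections \ref{flows} and \ref{microsheaves}, and they are combined in Section \ref{proofs}.

\subsection{Sheaves}\label{sheaves}
Fix a field $k$ and let $D(k)$ be the stable $\infty$-category of unbounded complexes of $k$-vector spaces. All categories are $\infty$-categories and all functors are derived. For a manifold $X$, let $\Sh(X)$ be the category of $D(k)$-valued sheaves. For a space $Z$, let $\Loc(Z)=\Fun(Z,D(k))$ be the category of local systems. If $Z$ is connected, this is the category of modules over $C_*(\Omega Z)$. We write $\ms(F)\subset T^*X$ for the microsupport of $F\in\Sh(X)$ and $\ms^\infty(F)\subset S^*X$ for the set of rays in it.

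We use the following facts from \cite[Chapter 5]{KS}. See \cite{RS,GV,Kuo} for unbounded complexes.
\begin{itemize}
\item[(S1)] The sheaves with microsupport in a given closed conic set are closed under limits and colimits. Those with microsupport in the zero section are the locally constant ones.
\item[(S2)] The microsupport estimates of \cite[\S5.4]{KS} hold for proper direct images and, in the non-characteristic case, for inverse images, $\otimes$ and $\sHom$. If $i$ is a non-characteristic embedding of codimension $d$, then $i^!F\simeq i^*F\otimes o[-d]$, where $o$ is the normal orientation sheaf.
\item[(S3)] If $\cH\in\Sh(\R)$ and $\ms(\cH)\subset\{\tau\le0\}$, then $\Gamma((a,b');\cH)\to\Gamma((a,b);\cH)$ is an isomorphism for $-\infty\le a<b<b'\le\infty$.
\end{itemize}
Here and below $(t,\tau)$ are the coordinates on $T^*\R$.

\subsection{Twisting by a fibration}\label{twisting}
Let $E\to X$ be a fibration. If $U'\subset U$ are contractible open subsets of $X$, then $E|_{U'}\to E|_U$ is a homotopy equivalence. Hence there is a sheaf of categories $\Sh(-;E)$ on $X$ with
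\[
\Sh(V;E)=\Fun\bigl(E|_U,\Sh(V)\bigr)\quad\text{for $V\subset U$ and $U$ contractible.}
\]
Its global objects are the \emph{sheaves twisted by $E$}. Over $U$, such an object $F$ is a family of ordinary sheaves $F_e$, its \emph{components}, depending functorially on $e$ in the $\infty$-groupoid $E|_U$. We define $\ms(F)$ locally as the closure of the union of the sets $\ms(F_e)$. By (S1), a twisted sheaf with microsupport in the zero section is the same thing as a local system on the total space $E$.

Three kinds of operations will be used.
\begin{itemize}
\item Let $f\colon X'\to X$ be a map of manifolds. The functors $f^*,f^!,f_*,f_!$ between $\Sh(X;E)$ and $\Sh(X';f^*E)$ are applied componentwise, and so are tensor products. We drop $f^*$ from the notation $f^*E$.
\item A map $c\colon E\to E'$ of fibrations over $X$ gives a left Kan extension $c_!\colon\Sh(X;E)\to\Sh(X;E')$. It takes colimits of components over the homotopy fibers of $c$. By (S1) it does not enlarge microsupports.
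\item For $F,G\in\Sh(X;E)$ there is an ordinary sheaf $\sHom(F,G)$, given over $U$ by $\lim_e\sHom(F_e,G_e)$, whose global sections are $\Hom(F,G)$.
\end{itemize}
By (S1), the statements in (S2) remain true for twisted sheaves.

\subsection{Local systems on the free loop space}\label{loops}
We use Moore paths throughout. Let $LM\to M$ be the free loop fibration, with fibers $\Omega_xM$, and let $\iota\colon M\to LM$ be the inclusion of the constant loops. Fix a point of $M$. From now on $E\to M$ denotes the fibration whose fiber $E_x$ consists of the paths from $x$ to that point.

Let $c\colon LM\times_ME\to E$ be concatenation. For $\cF\in\Loc(LM)$ and $F\in\Sh(M;E)$, set
\[
\cF\star F=c_!(\cF\otimes F)\in\Sh(M;E).
\]
Then $\ms(\cF\star F)\subset\ms(F)$ and $(\iota_!k)\star F\simeq F$. A morphism $\sigma\colon\iota_!k\to\cF$ therefore gives natural morphisms
\[
\sigma_F\colon F\to\cF\star F .
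\]
The same formulas apply to any other fibration whose fibers are spaces of paths starting at the point $x\in M$. They also apply to a single fiber, that is, to objects of $\Loc(E_x)$. By adjunction $\sigma$ is a section of $\iota^*\cF$, and we write $\sigma(x)\in H_0(\cF_{\iota(x)})$ for its value at $x$.

\begin{dfn}
The pair $(\cF,\sigma)$ is an \emph{acyclic pair} if $H_*(\Omega_xM;\cF)=0$ and $\sigma(x)\neq0$ for one, and hence for all, $x\in M$.
\end{dfn}

For a path $\gamma\in E_x$, let $\delta_\gamma=\gamma_!k\in\Loc(E_x)$ be the free local system generated at $\gamma$. Let $\bar\delta_\gamma=H_0(\delta_\gamma)$. This is the regular representation of $\pi_1(E_x,\gamma)\cong\pi_2(M)$, placed in degree $0$ on the component of $\gamma$. Concatenation with $\gamma$ is a homotopy equivalence $\Omega_xM\to E_x$ which identifies $\sigma|_{\Omega_xM}$ with $\sigma_{\delta_\gamma}$. Thus, for an acyclic pair,
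\begin{equation}\label{free}
\sigma_{\delta_\gamma}\neq0 .
\end{equation}

\begin{prop}\label{pairs}
If $M$ is neither aspherical nor exceptional, then an acyclic pair exists over $k=\Q$ or over some $k=\Fp$. If $\pi_2(M)$ contains an element of infinite order, then the pair can be chosen so that also $\sigma_{\bar\delta_\gamma}\ne0$.
\end{prop}

Proposition \ref{pairs} is proved in Section \ref{pairs.section}.

\subsection{Contact flows}\label{flows}
The first statement below is the twisted form of the theorem of Guillermou, Kashiwara and Schapira \cite{GKS}.

\begin{prop}\label{isotopy}
Let $\psi_t$, $0\le t\le1$, be a contact isotopy of $S^*M$ with $\psi_0=\mathrm{id}$. There is an autoequivalence $\Psi$ of $\Sh(M;E)$ with $\ms^\infty(\Psi F)=\psi_1(\ms^\infty(F))$. It commutes with $\cF\star(-)$, naturally in $\cF$. In particular, $\sigma_F\ne0$ if and only if $\sigma_{\Psi F}\neq0$.
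\end{prop}

\begin{prop}\label{vanishing}
For each acyclic pair $(\cF,\sigma)$ and each contact form $\alpha$ there is a constant $C>0$ with the following property. If $F\in\Sh(M;E)$ and $\ms^\infty(F)$ has no Reeb chord of length at most $C$, then $\sigma_F=0$.
\end{prop}

Both propositions are proved in Section \ref{flows.section}.

\subsection{Microsheaves}\label{microsheaves}
Let $\Lambda\subset S^*M$ be a closed Legendrian submanifold. Write $\Sh_\Lambda(U)$ for the category of sheaves on $U\subset M$ with $\ms^\infty\subset\Lambda$, and $\msh_\Lambda$ for the sheaf of categories of microsheaves on $\Lambda$. We use the following facts, see \cite[Part 10]{Gu}, \cite{Jin} and \cite{NS}.
\begin{itemize}
\item[(M1)] The sheaf $\msh_\Lambda$ is locally constant. Its stalk at $p$ is identified with $D(k)$ by a microstalk functor $m_p$. This functor is defined on sheaves whose microsupport near $p$ lies in $\Lambda$, it preserves colimits, and $m_p(F)=0$ if $p\notin\ms^\infty(F)$.
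\item[(M2)] The pull-back of $\msh_\Lambda$ to the universal cover $\tilde\Lambda$ is classified by the image in $H^2(\tilde\Lambda;k^\times)$ of $w_2(\tilde\Lambda)+\pi^*w_2(M)$. In particular it is constant if this class vanishes.
\end{itemize}
Only Theorem \ref{main2}(1) uses (M2).

We twist $\msh_\Lambda$ as in Section \ref{twisting}. That is, we let $\cC$ be the sheaf of categories on $\Lambda$ with
\[
\cC(O)=\Fun\bigl(E|_U,\msh_\Lambda(O)\bigr)\quad\text{for $O\subset\Lambda\cap\pi^{-1}(U)$ and $U$ contractible.}
\]
By (M1), $\cC$ is locally constant, and $m_p$ identifies its stalk at $p$ with $\Loc(E_{\pi(p)})$. For $\cL\in\cC(\Lambda)$ we write $\cL_p\in\Loc(E_{\pi(p)})$ for the corresponding object.

\begin{prop}\label{doubling}
Assume that $\Lambda$ is real analytic, for some analytic structure on $M$, and that $\pi|_\Lambda$ has finite fibers. Let $\cL\in\cC(\Lambda)$ satisfy $\sigma_{\cL_p}\neq0$ for some $p\in\Lambda$. Then for all small $\epsilon>0$ there is $F\in\Sh(M;E)$ with
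\[
\ms^\infty(F)\subset\Lambda\cup\phi_\epsilon(\Lambda)\quad\text{and}\quad\sigma_F\ne0 .
\]
\end{prop}

Proposition \ref{doubling} is proved in Section \ref{doubling.section}. The topology of $\Lambda$ enters only through the next lemma.

\begin{lem}\label{section}
Let $(\cF,\sigma)$ be as in Proposition \ref{pairs}, and let $\Lambda$ be connected and as in Theorem \ref{main} or \ref{main2}. Then there are $\cL\in\cC(\Lambda)$ and $p\in\Lambda$ with $\sigma_{\cL_p}\neq0$.
\end{lem}

\begin{proof}
Let $r\colon\tilde\Lambda\to\Lambda$ be the universal cover. Choose $\tilde p\in\tilde\Lambda$, put $p=r(\tilde p)$, and choose $\gamma\in E_{\pi(p)}$. Pull-back from sections of $\cC$ to sections of $r^*\cC$ has a left adjoint $r_!$, and $(r_!\tilde\cL)_p$ is the direct sum of the values of $\tilde\cL$ on $r^{-1}(p)$. Since $\sigma$ is natural, it suffices to find a section $\tilde\cL$ of $r^*\cC$ such that $\sigma$ is non-zero on its value at $\tilde p$.

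If $\Lambda$ is aspherical, then $r^*\cC$ is constant. The same is true in case (1) of Theorem \ref{main2}. Indeed, there the pull-backs of $E$ and $TM$ to $\tilde\Lambda$ are trivial, and (M2) applies. In both cases we take the constant section with value $\delta_\gamma$ and use \eqref{free}.

In case (2) the space $\tilde\Lambda$ is $2$-connected. The object $\bar\delta_\gamma$ lies in degree $0$, so it has no negative self-extensions, and the space of objects isomorphic to it is connected and aspherical. Since $\tilde\Lambda$ is simply connected, parallel transport of this space defines a fibration over $\tilde\Lambda$. Since $\tilde\Lambda$ has a CW model without cells of dimension $1$ or $2$, the fibration has a section. This is a section of $r^*\cC$ with value $\bar\delta_\gamma$, and the last statement of Proposition \ref{pairs} applies.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{main2}}\label{proofs}
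Choose $(\cF,\sigma)$ by Proposition \ref{pairs} and $C$ by Proposition \ref{vanishing}. We show that $C(\alpha)=2C$ has the required property. Suppose that $\Lambda$ has no chord of length at most $2C$. Then the immersion
\[
\Lambda\times[0,T]\to S^*M,\qquad(p,t)\mapsto\phi_t(p),
\]
is an embedding for $T=2C$, and hence for some $T>2C$. This condition is $C^1$-open in $\Lambda$, and the hypotheses on $\Lambda$ are invariant under Legendrian isotopy. So we are free to perturb $\Lambda$.

For $N$ large, the jets of critical points with Milnor number greater than $N$ have codimension greater than $n$. By jet transversality, the local generating families of $\Lambda$ avoid them for an open dense set of $\Lambda$, and then $\pi|_\Lambda$ has finite fibers. Closed Legendrian submanifolds can be $C^\infty$-approximated by real analytic ones \cite[Chapter 6]{CE}. We may therefore assume that $\Lambda$ is as in Proposition \ref{doubling}.

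By Lemma \ref{section} and Proposition \ref{doubling}, there are $0<\epsilon<C$ and $F$ with $\ms^\infty(F)\subset\Lambda\cup\phi_\epsilon(\Lambda)$ and $\sigma_F\neq0$. Put $b=T-C>C$. The submanifolds $\Lambda\cup\phi_s(\Lambda)$, $\epsilon\le s\le b$, form a Legendrian isotopy, and we extend it to a contact isotopy. Proposition \ref{isotopy} then gives $F'$ with
\[
\ms^\infty(F')\subset\Lambda\cup\phi_b(\Lambda)\quad\text{and}\quad\sigma_{F'}\ne0 .
\]
A chord of $\Lambda\cup\phi_b(\Lambda)$ of length $t\le C$ would give a chord of $\Lambda$ of length $t$, $b-t$ or $b+t$. All three numbers lie in $(0,T]$, so there is no such chord. Hence $\sigma_{F'}=0$ by Proposition \ref{vanishing}, which is a contradiction.\qed

\section{Examples and remarks}\label{examples}

We first show that the hypothesis on $M$ is easy to check. We then give rationally essential examples and discuss what remains open.

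\subsection{Examples}

\begin{lem}\label{notexc}
If $M$ is exceptional, then its universal cover $\tilde M$ is $\Fp$-acyclic for every prime $p$, and $\pi_1(M)$ is not of type $FP_\infty$.
\end{lem}

\begin{proof}
The homotopy groups of $\tilde M$ are $\Q$-vector spaces, hence so are its reduced homology groups. This proves the first statement. Let $\pi_j(M)\cong\Q^a$ be the first non-zero homotopy group of $\tilde M$. It is a quotient of the module of cellular $j$-cycles of $\tilde M$. If $\pi_1(M)$ were of type $FP_\infty$, this module would be finitely generated over $\Z[\pi_1(M)]$. But the finitely generated group $\pi_1(M)$ acts on $\Q^a$ through $GL_a(\Z[1/N])$ for some $N$. So only finitely many primes occur in the denominators of a finitely generated submodule, and such a submodule is not all of $\Q^a$.
\end{proof}

\begin{ex}
Let $M=N_0\#N_1$, where $N_0$ and $N_1$ are closed oriented manifolds of dimension $n\ge3$, $N_0$ is aspherical and $N_1$ is not a homotopy sphere. The collapse $M\to N_0$ has degree one, so $M$ is rationally essential. If $N_1$ is simply connected, it has mod $p$ homology in some degree $0<j<n$ for some $p$, and this homology injects into that of $\tilde M$. Otherwise a lift of the connected sum sphere has non-compact complementary regions and is non-zero in $H_{n-1}(\tilde M;\mathbb F_2)$. In both cases Theorem \ref{main} applies to $M$.
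\end{ex}

\begin{ex}
Let $M$ be a smooth ample hypersurface in an abelian variety $A$ of complex dimension $g\ge3$. By the Lefschetz theorem $\pi_1(M)=\pi_1(A)=\Z^{2g}$. Thus $M$ is not aspherical, for dimension reasons, and it is not exceptional. It is rationally essential because $[M]\ne0$ in $H_*(A;\Q)$. Theorem \ref{main} applies to $M$.
\end{ex}

\subsection{Remarks}

\begin{rmk}
Our results do not prove the chord conjecture for all Legendrian submanifolds of all cosphere bundles. If $M$ is aspherical, then the components of $\Omega_xM$ are contractible and there is no acyclic pair. For general $\Lambda$, the proof of Lemma \ref{section} breaks down.
\end{rmk}

\begin{rmk}
The restriction to non-exceptional manifolds leads to a purely topological question.
\begin{center}
\emph{Is there a closed manifold which is exceptional?}
\end{center}
If there is none, then Theorem \ref{main} holds for every closed non-aspherical manifold.
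\end{rmk}

\part{Homotopy theory and microlocal theory}

It remains to prove Propositions \ref{pairs}, \ref{isotopy}, \ref{vanishing} and \ref{doubling}.

\section{Acyclic pairs}\label{pairs.section}

We give two constructions of acyclic pairs, in Sections \ref{localization} and \ref{dual}. In Section \ref{remaining} we show that one of them applies.

\subsection{Notation}
Let $k$ be a prime field. Let $Y$ be the identity component of $\Omega_xM$ and $W$ the identity component of $\Omega Y=\Omega^2M$. Put
\[
A=C_*(\Omega Y;k),\qquad H=H_*(A),\qquad H'=H_*(W;k).
\]
Then $H$ is graded commutative, $H'$ is a connected Hopf algebra, and $H=k[\pi_2(M)]\otimes H'$ as an algebra. Transport around loops in $M$ acts on $H$ by algebra automorphisms which preserve $\pi_2(M)$ and $H'$.

Every finite subset of $H'$ lies in a finite dimensional subcoalgebra, and hence in a finitely generated Hopf subalgebra. Such a subalgebra is a tensor product of algebras with one generator, by Borel's theorem, and $H'$ is free over it \cite{MM}.

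The restriction of $\iota_!k$ to $Y$ is the free $A$-module $A$. Suppose that $\cF\in\Loc(LM)$ is supported on the contractible loops, and let $N$ be its stalk at $\iota(x)$. Then $H_*(\Omega_xM;\cF)=H_*(k\otimes_AN)$. By the Eilenberg--Moore spectral sequence, this vanishes provided that
\begin{equation}\label{tor}
\Tor^H(k,H_*(N))=0 .
\end{equation}

\subsection{Localization}\label{localization}

\begin{lem}\label{loclemma}
Suppose that $\pi_2(M)$ contains an element of infinite order, or that $H'$ contains a non-nilpotent homogeneous element of positive degree. Then there is an acyclic pair over $k$. In the first case it can be chosen with $\sigma_{\bar\delta_\gamma}\neq0$.
\end{lem}

\begin{proof}
In the first case let $S\subset H$ be the multiplicative set generated by the elements $1-a$, where $a\in\pi_2(M)$ has infinite order. These are not zero divisors in $k[\pi_2(M)]$. In the second case let $S$ consist of all non-nilpotent homogeneous elements of $H'$. This set is multiplicative, because a finitely generated Hopf subalgebra of $H'$ is polynomial modulo nilpotents. In both cases $0\notin S$, the set $S$ is invariant under $\pi_1(M)$, and $S$ meets the augmentation ideal.

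Since $H$ is graded commutative, $S$ satisfies the Ore condition. By \cite[\S7.2.3]{Lu}, the $A$-modules on whose homology $S$ acts invertibly form a reflective subcategory, and the reflection of $A$ has homology $S^{-1}H$. These subcategories are preserved by transport in $x$. So the reflections assemble over $M$ to a morphism $\sigma\colon\iota_!k\to\cF$ with $H_*(N)=S^{-1}H$ and $\sigma(x)=1\neq0$. Moreover $\Tor^H(k,S^{-1}H)=S^{-1}k=0$, which is \eqref{tor}.

For the last statement, identify the component of $\gamma$ in $E_x$ with $Y$. Concatenation $Y\times Y\to Y$ induces the product $H\otimes H\to H$. So the spectral sequence for $\cF\star\bar\delta_\gamma$ starts with
\[
\Tor^{H\otimes H}\bigl(H,\,S^{-1}H\otimes k[\pi_2(M)]\bigr)=S^{-1}k[\pi_2(M)] .
\]
On homology, $\sigma_{\bar\delta_\gamma}$ is therefore the injection $k[\pi_2(M)]\to S^{-1}k[\pi_2(M)]$.
\end{proof}

\subsection{The dual of the free module}\label{dual}
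The degree argument in the next proof is familiar from the theory of modules over the Steenrod algebra \cite{MP}.

\begin{lem}\label{duallemma}
Suppose that $H'$ is infinite dimensional and that all its homogeneous elements of positive degree are nilpotent. Then there is an acyclic pair over $k$.
\end{lem}

\begin{proof}
Let $\cF=\iota_*k$ be the right Kan extension, and let $\sigma$ be the restriction of the unit $k_{LM}\to\iota_*k$ to the constant loops. The homotopy fiber of $\iota$ is $\Omega^2M$. Hence $N=C^*(\Omega^2M)$ and $\sigma(x)=1\neq0$. The module $H_*(N)$ is the graded dual $H^\vee$ of $H$, and it lies in homological degrees $\le0$.

By hypothesis, $H'$ is the directed union of finite dimensional Hopf subalgebras $B$. Each $B$ is a tensor product of truncated polynomial and exterior algebras, so it is local and self-injective. Let $d(B)$ be its top degree. If $B\subsetneq B'$, then $B'$ is free over $B$ with a generator of positive degree, so $d(B')>d(B)$. Thus $d(B)\to\infty$.

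Since $H$ is free over $B$, the graded $B$-module $H^\vee$ is injective, and hence free. Its generators have degree at most $-d(B)$, because $H^\vee$ vanishes in positive degrees. Therefore $\Tor^B(k,H^\vee)=k\otimes_BH^\vee$ lies in degrees $\le-d(B)$, and
\[
\Tor^{H'}(k,H^\vee)=\colim_B\Tor^B(k,H^\vee)=0 .
\]
As $H=k[\pi_2(M)]\otimes H'$, this implies \eqref{tor}.
\end{proof}

\subsection{Proof of Proposition \ref{pairs}}\label{remaining}
By Lemmas \ref{loclemma} and \ref{duallemma}, we may assume that $\pi_2(M)$ is torsion and that $H_*(W;k)$ is finite dimensional for every prime field $k$. We must show that $M$ is then aspherical or exceptional. The argument is similar to that of McGibbon and Neisendorfer \cite{MN}, and it uses two theorems.
\begin{itemize}
\item (Miller \cite{Mi}.) If $X$ is a finite dimensional CW complex, then the space of based maps $B\Z/p\to X$ is weakly contractible. If $X$ is any nilpotent space, then this mapping space does not change when $X$ is $p$-completed.
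\item (Dwyer and Wilkerson \cite{DW}.) Let $X$ be a connected, $p$-complete, non-contractible space with $H_*(\Omega X;\Fp)$ finite dimensional. Then there is an essential based map $B\Z/p\to X$.
\end{itemize}
Since $Y\simeq\Omega\tilde M$, every based map $B\Z/p\to Y$ is null-homotopic. The same then holds for the universal cover $\tilde Y$ and for its $p$-completion $\tilde Y^\wedge_p$. The loop space of $\tilde Y^\wedge_p$ is $W^\wedge_p$, whose mod $p$ homology is finite dimensional. Hence $\tilde Y^\wedge_p$ is contractible. This holds for every $p$, so the groups $\pi_j(M)=\pi_{j-1}(\tilde Y)$, $j\ge3$, are $\Q$-vector spaces.

It follows that there is no obstruction to realizing a homomorphism $\Z/p\to\pi_1(Y)=\pi_2(M)$ by a map $B\Z/p\to Y$. Every such homomorphism is therefore trivial. Since $\pi_2(M)$ is torsion, it vanishes.

Finally, $H_*(W;\Q)$ is the free graded commutative algebra on $\pi_*(W)$ \cite{MM}. It is finite dimensional, so $\pi_*(W)$ is finite dimensional and concentrated in odd degrees. As $\pi_j(M)=\pi_{j-2}(W)$ for $j\geq 3$, the manifold $M$ is aspherical or exceptional.\qed

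\section{Contact flows and twisted sheaves}\label{flows.section}

In Section \ref{kernels} we let contact isotopies act on twisted sheaves. Section \ref{estimates} contains two lemmas about the resulting one parameter families. In Section \ref{universal} we prove a vanishing result for the twisted sheaf which represents the identity functor, and Proposition \ref{vanishing} is deduced in Section \ref{vanproof}.

\subsection{Short kernels}\label{kernels}
Let $\psi_t$ be a homogeneous Hamiltonian isotopy of $T^*M\setminus0$ with Hamiltonian $h_t$. By \cite{GKS} there is a unique $K\in\Sh(M\times M\times\R)$ whose slice $K_0$ is $k_\Delta$ and for which the non-zero covectors in $\ms(K)$ have the form
\[
\bigl(\psi_t(y,\eta),\ (y,-\eta),\ (t,-h_t(\psi_t(y,\eta)))\bigr).
\]
Each $K_t$ is invertible under composition of kernels, with inverse the kernel of the inverse isotopy, and $\ms^\infty(K_t\circ F)=\psi_t(\ms^\infty(F))$. For a flow, $K_s\circ K_t\simeq K_{s+t}$. For small $|t|$, both $K_t$ and its inverse are supported within distance $O(|t|)$ of the diagonal. Indeed, further away they are locally constant, and they vanish there at $t=0$.

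Fix a Riemannian metric on $M$ and $\rho>0$ such that balls of radius at most $10\rho$ are convex. Call a kernel \emph{short} if it is supported within distance $\rho$ of the diagonal. If $K$ is short and $U$ is a ball of radius $\rho$, then $(K\circ F)|_U$ depends only on the restriction of $F$ to the concentric ball of radius $3\rho$. That ball is contractible, so $K\circ(-)$ can be applied to the components of a twisted sheaf over it. The results glue. Thus short kernels act on sheaves on $M$ twisted by any fibration. In the same way they act on twisted sheaves on $M\times M$ through the first variable, and they may depend on a time parameter.

This action commutes with colimits and with Kan extensions along maps of fibrations. Hence it commutes with $\cF\star(-)$. A composite of two short kernels is still computed within a convex ball, so isomorphisms between such composites induce isomorphisms of the twisted functors. The microsupport estimates are local and carry over as well.

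\begin{proof}[Proof of Proposition \ref{isotopy}]
Subdivide $[0,1]$ so finely that the kernel of each piece of the isotopy, and its inverse, are short. Let $\Psi$ be the composite of the corresponding functors.
\end{proof}

Now let $K$ be the kernel of the Reeb flow, with Hamiltonian $h>0$, and let $X$ be $M$ or $M\times M$. Choose $\theta>0$ such that $K_t$ is short for $|t|\le\theta$. For a twisted sheaf $F$ on $X$, define its \emph{flow-out} $\T F$ on $X\times\R$ by
\[
(\T F)|_{\{|t-j\theta|<\theta\}}=K_{t-j\theta}\circ\bigl((K_\theta\circ-)^jF\bigr),\qquad j\in\Z .
\]
Consecutive pieces are glued by the group law, and there are no triple overlaps. The functor $\T$ commutes with $\cF\star(-)$, and $(\T F)|_{t=0}=F$. If $X=M$, the non-zero covectors in $\ms(\T F)$ have the form
\begin{equation}\label{movie}
\bigl(\phi_t(x,\xi),\ (t,-h(x,\xi))\bigr),\qquad (x,\xi)\in\ms(F),\ \xi\neq0 .
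\end{equation}

\subsection{Positive families}\label{estimates}
Let $X$ be a closed Riemannian manifold with a fibration over it. We call a twisted sheaf $\bG$ on $X\times\R$ \emph{positive} if there is $a>1$ with
\begin{equation}\label{positive}
a^{-1}|\xi|\le-\tau\le a|\xi|\quad\text{for all }(x,\xi,t,\tau)\in\ms(\bG).
\end{equation}
Let $\bG$ be positive, put $G=\bG|_{t=0}$, and let $F$ be a twisted sheaf on $X$. Define
\[
V_t(F,\bG)=\Hom(F\boxtimes k_{(t,\infty)},\bG).
\]
There are restriction maps $V_s\to V_t$ for $s\le t$.

Let $\beta\colon k_{\{0\}}[-1]\to k_{(0,\infty)}$ be the connecting morphism, whose cone is $k_{[0,\infty)}$. Let $\beta'\colon k_{\{0\}}[-1]\to k_\R$ be its composite with the inclusion. We say that $u\in V_0(F,\bG)$ \emph{extends} $f\colon F\to G$ if
\begin{equation}\label{extends}
u\circ(F\boxtimes\beta)=(\bG\otimes\beta')\circ(f\boxtimes k_{\{0\}}[-1])\quad\text{in }H^0\Hom(F\boxtimes k_{\{0\}}[-1],\bG).
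\end{equation}
The next lemma is a twisted form of the standard perturbation lemma, compare \cite{Kuo,KL}.

\begin{lem}\label{persistence}
Let $\cH\in\Sh(\R)$ be the direct image of $\sHom(F\boxtimes k_\R,\bG)$.
\begin{enumerate}
\item The relation \eqref{extends} is an isomorphism $H^0V_0(F,\bG)\cong H^0\Hom(F,G)$.
\item Suppose that there is no $(x,\xi,t,\tau)\in\ms(\bG)$ with $0<t\le C$, $\xi\ne0$ and $(x,\xi)\in\ms(F)$. Then $V_0(F,\bG)\to V_C(F,\bG)$ is an isomorphism.
\item $\colim_{t\to\infty}V_t(F,\bG)\simeq\Gamma_c(\R;\cH)[1]$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $V_t=\Gamma((t,\infty);\cH)$. By \eqref{positive}, the microsupports of $F\boxtimes k_\R$ and $\bG$ meet only in the zero section. So (S2) gives $\ms(\cH)\subset\{\tau\le0\}$. It also shows that $(t,\tau)\in\ms(\cH)$ with $\tau<0$ only if $(x,\xi,t,\tau)\in\ms(\bG)$ for some non-zero $(x,\xi)\in\ms(F)$.

(1) By (S3), $\Hom(F\boxtimes k_{[0,\infty)},\bG)=\Gamma_{[0,\infty)}(\R;\cH)=0$. So the left side of \eqref{extends} is a bijective function of $u$. The inclusion $i$ of $X\times\{0\}$ is non-characteristic for $\bG$, so $\beta'$ induces an isomorphism $G[-1]\to i^!\bG$. Hence the right side is a bijective function of $f$.

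(2) The sheaf $\cH$ is locally constant on $(0,C')$ for some $C'>C$. By (S3), the map in question is the restriction from $(0,C')$ to $(C,C')$, which is an isomorphism.

(3) The complex $\Gamma_{[-t,t]}(\R;\cH)$ is the fiber of $\Gamma(\R;\cH)\to\Gamma((-\infty,-t);\cH)\oplus V_t$. The first component of this map is an isomorphism by (S3), so the fiber is $V_t[-1]$. Now let $t\to\infty$.
\end{proof}

\begin{lem}\label{integral}
If $\bG$ is positive and $q\colon X\times\R\to X$ is the projection, then $\ms(q_!\bG)$ lies in the zero section.
\end{lem}

\begin{proof}
The statement is local on $X$ and can be checked on components. So we may assume that $X$ is open in a Euclidean space and that $\bG$ is an ordinary sheaf satisfying \eqref{positive}. Let $\zeta$ be a unit covector and set
\[
O_R=\{(x,t):-R<t<R+2a\langle\zeta,x\rangle\}.
\]
Then $q_!\bG=\colim_Rq_!(\bG\otimes k_{O_R})$, and $q$ is proper on the closure of $O_R$. The microsupport of $k_{O_R}$ is generated by $(0,-1)$ along the lower boundary and by $(-2a\zeta,1)$ along the upper boundary. Neither covector is opposite to one in $\ms(\bG)$, so (S2) applies. It shows that a non-zero covector in $\ms(q_!(\bG\otimes k_{O_R}))$ has the form $\xi-2a\lambda\zeta$ with $\lambda>0$ and $|\xi|\le a\lambda$. Such a covector has negative inner product with $\zeta$. By (S1), $\ms(q_!\bG)\subset\{\langle\xi,\zeta\rangle\le0\}$. Since $\zeta$ was arbitrary, the lemma follows.
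\end{proof}

\subsection{The universal family}\label{universal}
Let $P\to M\times M$ be the fibration whose fiber $P_{x,y}$ consists of the paths from $x$ to $y$. Its restriction to the diagonal is $LM$. With $\Delta\colon M\to M\times M$ the diagonal embedding, define
\[
\bI=\Delta_*(\iota_!k)\in\Sh(M\times M;P).
\]
The components of $\bI$ are locally constant sheaves on the diagonal. So the non-zero covectors in $\ms(\T\bI)$ have the same form as those in $\ms(K)$. Since $h$ is positive and is preserved by the flow, $\T\bI$ and $\bG=\cF\star\T\bI$ are positive.

\begin{lem}\label{dies}
If $(\cF,\sigma)$ is an acyclic pair, then $\colim_{t\to\infty}V_t(\bI,\bG)=0$.
\end{lem}

\begin{proof}
By Lemma \ref{integral}, $q_!\T\bI$ is a local system on the total space $P$. The map $P\to M$ which sends a path to its end point $y$ is a homotopy equivalence. Hence the restriction of $q_!\T\bI$ to $P_{x,y}$ is constant, with some value $Z\in D(k)$. Every stalk of $\cF\star q_!\T\bI$ over $(x,y)$ is therefore
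\[
C_*(\Omega_xM;\cF)\otimes Z=0 .
\]
Since $q_!$ commutes with $\cF\star(-)$, we obtain $q_!\bG=0$.

Let $\cH$ be the sheaf of Lemma \ref{persistence} for the pair $\bI,\bG$. By adjunction, $\cH$ is the direct image of the ordinary sheaf $\iota^*\Delta^!\bG$ on $M\times\R$. Here $\iota^*$ takes the component at the constant loop. The submanifold $\Delta(M)\times\R$ is non-characteristic for $\bG$, because its conormals have $\tau=0$. Thus $\Delta^!\bG\simeq\Delta^*\bG\otimes o[-n]$, and base change gives
\[
\Gamma_c(\R;\cH)\simeq\Gamma\bigl(M;\iota^*\Delta^*(q_!\bG)\otimes o\bigr)[-n]=0 .
\]
The lemma now follows from Lemma \ref{persistence}(3).
\end{proof}

\subsection{Proof of Proposition \ref{vanishing}}\label{vanproof}
By Lemma \ref{persistence}(1), there is a morphism $u\colon\bI\boxtimes k_{(0,\infty)}\to\cF\star\T\bI$ which extends $\sigma_\bI$. By Lemma \ref{dies}, there is $C>0$ such that $u$ restricts to zero on $\bI\boxtimes k_{(C,\infty)}$. This constant depends only on $\alpha$ and $(\cF,\sigma)$.

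Let $F\in\Sh(M;E)$ and let $p_1,p_2\colon M\times M\to M$ be the projections. Concatenation is a map $c\colon P\times_{M\times M}p_2^*E\to p_1^*E$ of fibrations over $M\times M$. Define
\[
\Phi\colon\Sh(M\times M;P)\to\Sh(M;E),\qquad\Phi(J)=p_{1!}\,c_!(J\otimes p_2^*F),
\]
and use the same formula in the presence of a time parameter. Then $\Phi(\bI)\simeq F$. By associativity of concatenation, $\Phi$ commutes with $\cF\star(-)$, naturally in $\cF$. In particular $\Phi(\sigma_\bI)=\sigma_F$. By base change and the projection formula, $\Phi$ commutes with short kernels acting in the first variable, and hence with $\T$. For the same reason it commutes with tensoring by sheaves on $\R$, so it preserves the relation \eqref{extends}.

It follows that $\Phi(u)\in V_0(F,\cF\star\T F)$ extends $\sigma_F$ and maps to zero in $V_C(F,\cF\star\T F)$. By \eqref{movie}, the family $\cF\star\T F$ is positive. If $\ms^\infty(F)$ has no chord of length at most $C$, then \eqref{movie} also shows that Lemma \ref{persistence}(2) applies. Hence $\Phi(u)=0$, and $\sigma_F=0$ by Lemma \ref{persistence}(1).\qed

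\section{Doubling}\label{doubling.section}

In this section we prove Proposition \ref{doubling}. The construction is Guillermou's \cite{Gu}, see also \cite{NS,KL}. We arrange it as a limit of functors defined over contractible subsets of $M$, so that it can be twisted.

\subsection{Local representatives}
We need two more facts about untwisted sheaves. They hold for a closed real analytic Legendrian submanifold $\Lambda$ such that $\pi|_\Lambda$ has finite fibers.
\begin{itemize}
\item[(M3)] The sheaves of categories $\Sh_\Lambda$ and $\pi_*\msh_\Lambda$ on $M$ are constructible with respect to a finite triangulation of $M$ \cite{Na,NS}.
\item[(M4)] For each $x\in M$, microlocalization identifies the quotient of the stalk $(\Sh_\Lambda)_x$ by the constant sheaves with $(\pi_*\msh_\Lambda)_x=\prod_{p\in\Lambda\cap\pi^{-1}(x)}(\msh_\Lambda)_p$. This is a consequence of the refined microlocal cut-off lemma and Sato's triangle, see \cite[\S6.1]{KS}, \cite[\S10.2]{Gu} and \cite{NS}.
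\end{itemize}
Fix a triangulation as in (M3), and let $U_s$ be the open star of a simplex $s$. The sections of a constructible sheaf over $U_s$ agree with its stalk at an interior point of $s$. So microlocalization gives equivalences
\begin{equation}\label{quotient}
\Sh_\Lambda(U_s)/\Loc(U_s)\simeq\msh_\Lambda(\pi^{-1}U_s),
\end{equation}
which are compatible with restriction.

Let $\lambda_v$ be the barycentric coordinate of the vertex $v$, and put
\[
U'_s=\bigl\{\lambda_v>\tfrac1{n+2}\text{ for all vertices $v$ of $s$}\bigr\}.
\]
The sets $U'_v$ cover $M$, their non-empty intersections are the sets $U'_s$, and the closure of $U'_s$ lies in $U_s$.

\subsection{Proof of Proposition \ref{doubling}}
Let $K$ be the kernel of the Reeb flow. Since $h>0$, there is a continuation morphism $k_\Delta\to K_\epsilon$, and it induces an isomorphism $L\to K_\epsilon\circ L$ for every constant sheaf $L$ \cite{GKS,Kuo}. Let $Q_\epsilon$ be its cone. Take $\epsilon$ so small that $\phi_\epsilon(\Lambda)\cap\Lambda=\emptyset$, and that the support of $Q_\epsilon$ misses $\overline{U'_s}\times(M\setminus U_s)$ for every $s$.

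Composition with $Q_\epsilon$ then defines functors
\[
\Sh_\Lambda(U_s)\to\Sh_{\Lambda\cup\phi_\epsilon(\Lambda)}(U'_s).
\]
They all come from one kernel, so they are compatible with restriction by base change. They annihilate $\Loc(U_s)$, since $U_s$ is contractible. By \eqref{quotient} they descend to a compatible family of functors
\[
w_s\colon\msh_\Lambda(\pi^{-1}U_s)\to\Sh_{\Lambda\cup\phi_\epsilon(\Lambda)}(U'_s).
\]
Apply $\Fun(E|_{U_s},-)$ and take the limit over the poset of simplices. Descent for the cover $\{\pi^{-1}U_v\}$ of $\Lambda$ and for the cover $\{U'_v\}$ of $M$ gives a functor
\[
w\colon\cC(\Lambda)\to\Sh(M;E).
\]
Set $F=w(\cL)$. By construction $\ms^\infty(F)\subset\Lambda\cup\phi_\epsilon(\Lambda)$.

It remains to show that $\sigma_F\neq0$. Choose a vertex $v$ with $\pi(p)\in U'_v$. For $G\in\Sh_\Lambda(U_v)$, the point $p$ is not in the microsupport of $K_\epsilon\circ G$, so $m_p(Q_\epsilon\circ G)\simeq m_p(G)[1]$. Applying $m_p$ to components, we obtain
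\[
m_p(F)\simeq\cL_p[1]\in\Loc(E_{\pi(p)}).
\]
By (M1), $m_p$ preserves colimits, so it commutes with $\cF\star(-)$, naturally in $\cF$. It therefore takes $\sigma_F$ to $\sigma_{\cL_p}[1]$, which is non-zero by assumption. Hence $\sigma_F\neq0$.\qed

\begin{thebibliography}{BDHO}

\bibitem[A+]{OP} B.~Albach et al., \emph{Open problems in billiards and quantitative symplectic geometry}, arXiv:2602.12896.

\bibitem[AFO]{AFO} P.~Albers, U.~Frauenfelder and A.~Oancea, \emph{Local systems on the free loop space and finiteness of the Hofer--Zehnder capacity}, Math. Ann. 367 (2017).

\bibitem[Ar]{Ar} V.~I.~Arnold, \emph{First steps in symplectic topology}, Russian Math. Surveys 41 (1986).

\bibitem[BDHO]{BDHO} J.-F.~Barraud, M.~Damian, V.~Humili\`ere and A.~Oancea, \emph{Floer homology with DG coefficients. Applications to cotangent bundles}, arXiv:2404.07953.

\bibitem[BC]{BC} F.~Bro\'ci\'c and D.~Cant, \emph{Lengths of Reeb chords and Viterbo restriction}, arXiv:2606.16270.

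\bibitem[CE]{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloquium Publications 59, 2012.

\bibitem[DW]{DW} W.~G.~Dwyer and C.~W.~Wilkerson, \emph{Homotopy fixed-point methods for Lie groups and finite loop spaces}, Ann. of Math. 139 (1994).

\bibitem[Gu]{Gu} S.~Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque 440 (2023).

\bibitem[GKS]{GKS} S.~Guillermou, M.~Kashiwara and P.~Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012).

\bibitem[GV]{GV} S.~Guillermou and C.~Viterbo, \emph{The singular support of sheaves is $\gamma$-coisotropic}, Geom. Funct. Anal. 34 (2024).

\bibitem[GZ]{GZ} K.~Guo and Z.~Zhou, \emph{The Arnol'd chord conjecture for $ST^*T^3$}, arXiv:2606.15318.

\bibitem[HSW]{HSW} M.~Hu, V.~Shende and D.~Wang, \emph{A proper dg algebra which does not cogenerate}, arXiv:2609.34193.

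\bibitem[HT]{HT} M.~Hutchings and C.~H.~Taubes, \emph{Proof of the Arnold chord conjecture in three dimensions, I and II}, Math. Res. Lett. 18 (2011) and Geom. Topol. 17 (2013).

\bibitem[Ji]{Jin} X.~Jin, \emph{Microlocal sheaf categories and the $J$-homomorphism}, arXiv:2004.14270.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Ku]{Kuo} C.~Kuo, \emph{Wrapped sheaves}, Adv. Math. 415 (2023).

\bibitem[KL]{KL} C.~Kuo and W.~Li, \emph{Spherical adjunction and Serre functor from microlocalization}, arXiv:2210.06643.

\bibitem[KSZ]{KSZ} C.~Kuo, V.~Shende and B.~Zhang, \emph{On the Hochschild cohomology of Tamarkin categories}, arXiv:2312.11447.

\bibitem[Li]{Li} W.~Li, \emph{Estimating Reeb chords using microlocal sheaf theory}, arXiv:2106.04079.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MN]{MN} C.~A.~McGibbon and J.~A.~Neisendorfer, \emph{On the homotopy groups of a finite-dimensional space}, Comment. Math. Helv. 59 (1984).

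\bibitem[Mi]{Mi} H.~Miller, \emph{The Sullivan conjecture on maps from classifying spaces}, Ann. of Math. 120 (1984).

\bibitem[MM]{MM} J.~W.~Milnor and J.~C.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

\bibitem[Mo]{Mo} K.~Mohnke, \emph{Holomorphic disks and the chord conjecture}, Ann. of Math. 154 (2001).

\bibitem[MP]{MP} J.~C.~Moore and F.~P.~Peterson, \emph{Nearly Frobenius algebras, Poincar\'e algebras and their modules}, J. Pure Appl. Algebra 3 (1973).

\bibitem[Na]{Na} D.~Nadler, \emph{Wrapped microlocal sheaves on pairs of pants}, arXiv:1604.00114.

\bibitem[NS]{NS} D.~Nadler and V.~Shende, \emph{Sheaf quantization in Weinstein symplectic manifolds}, arXiv:2007.10154.

\bibitem[RS]{RS} M.~Robalo and P.~Schapira, \emph{A lemma for microlocal sheaf theory in the $\infty$-categorical setting}, Publ. Res. Inst. Math. Sci. 54 (2018).

\bibitem[Sh]{Sh} E.~Shelukhin, \emph{On orderability and the chord conjecture}, arXiv:2608.10493.

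\bibitem[Zh]{Zh} Z.~Zhou, \emph{On the minimal symplectic area of Lagrangians}, J. Symplectic Geom. 20 (2022).

\end{thebibliography}

\end{document}
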